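\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bad}{E_{\mathrm{bad}}}

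\title[Roots of Kac polynomials near the unit circle]{A short proof of the Poisson limit for roots of Kac polynomials near the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook, Nguyen, Yakir and Zeitouni showed that the moduli of the roots of a Kac polynomial with sub-Gaussian coefficients, viewed at scale $n^{-2}$ around $1$, converge to a Poisson process. We give a short, self-contained proof. It needs only a finite variance, and so it also establishes the universality conjecture of Michelen and Sahasrabudhe in the generality in which it was posed.
\end{abstract}

\maketitle

\section{Introduction}

Given i.i.d.\ real random variables $\xi_0,\dots,\xi_n$, form the Kac polynomial
\[
f(z):=\sum_{j=0}^n\xi_jz^j .
\]
Most of its roots lie at distance of order $n^{-1}$ from the unit circle $\mathbb S^1$. We study the few that come closest. As the set $Z(f)$ of roots is symmetric under conjugation, we record them in the point process
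\[
\nu_f:=\sum_{z\in Z(f),\ \Im z\ge0}\delta_{n^2(|z|-1)} ,
\]
with multiplicity (and $\nu_f:=0$ if $f\equiv0$).

Shepp and Vanderbei \cite{SV} predicted a Poisson limit for $\nu_f$. Michelen and Sahasrabudhe \cite{MS} proved this for Gaussian coefficients, and conjectured that mean zero and finite variance are enough \cite[Conjecture~4]{MS}. Cook, Nguyen, Yakir and Zeitouni \cite[Theorem~1.2]{CNYZ} then obtained the limit for all non-degenerate, centered, sub-Gaussian coefficients. The purpose of this paper is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose that $\bE\xi_0=0$ and $0<\bE\xi_0^2<\infty$. As $n\to\infty$, the process $\nu_f$ converges in distribution, in the vague topology, to a Poisson point process on $\R$ of constant intensity $1/12$. In particular, for every $x>0$,
\[
\bP\big(n^2\operatorname{dist}(\mathbb S^1,Z(f))\ge x\big)\longrightarrow e^{-x/6}.
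\]
\end{theorem}

\begin{remark}
The limit is simple and invariant under reflection. Hence the same convergence holds for the set $\{n^2(1-|z|):z\in Z(f)\}$, which is the formulation in \cite{CNYZ}.
\end{remark}

\subsection{Heuristics and proof method}

Take $\bE\xi_0^2=1$ and consider $F(u)=n^{-1/2}e^{-u/2}f(e^{u/n})$. At a typical point near the imaginary axis, $F(u)$ and $F'(u)$ are close to independent complex Gaussians with variances $1$ and $1/12$. The Kac--Rice formula therefore predicts $1/(12\pi)$ zeros per unit area. The roots counted by $\nu_f(U)$ correspond to a region of area about $\pi|U|$, which explains the constant.

For discrete coefficients $F(u)$ has no density, so we replace the delta function in the Kac--Rice integral by a bump of width $n^{-4}$. We must then bound the characteristic function of $(F(u_1),\dots,F(u_k))$ at frequencies up to a power of $n$. This amounts to showing that a sequence
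\[
\psi_j=\Re\sum_{r=1}^ka_rz_r^j,\qquad z_r=e^{u_r/n},
\]
cannot stay close to the integers. That is easy when the amplitude $\max_r|a_r|$ is small. Otherwise we pass to $\psi_{j+q}-\psi_j$, a sequence of the same form. This at most doubles the distance to the integers, in the $\ell^2$ sense, while a suitable $q$ divides the amplitude by a large constant. Repeating the step leads to the easy case, at a cost of only a small power of $n$.

\subsection{Structure of the paper}

The proof has three parts.
\begin{enumerate}
\item In Section~\ref{sec:reduction} we introduce the smoothed Kac--Rice integrals and deduce Theorem~\ref{thm:main} from three propositions by inclusion--exclusion.
\item In Section~\ref{sec:lemmas} we carry out the differencing argument (Lemma~\ref{lem:sums}). It yields a small-ball estimate and the asymptotics of the Kac--Rice integrand.
\item In Sections~\ref{sec:exceptional}--\ref{sec:moments} we prove the three propositions, by Markov's inequality, Rouch\'e's theorem and Fubini's theorem respectively.
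\end{enumerate}
Section~\ref{sec:ext} adds the arguments of the roots to the limit. Only textbook results are used without proof.

\subsection{Background}

The proof in \cite{CNYZ} linearizes $f$ on a fine net, computes the moments of the resulting process for Gaussian coefficients, and transfers them to other laws. The transfer rests on the small-ball estimate and local central limit theorem of Cook and Nguyen \cite{CN}, which are its hardest ingredients. These resolve both values and derivatives at every polynomial scale. Here only the values need fine resolution, and the derivatives enter through a bounded exponential tilt. We need neither the theorems of \cite{CN}, nor a net, nor a separate Gaussian case.

Several ideas are taken from earlier work. Higher-order Kac--Rice integrals were applied to this problem in \cite{MS}, and smoothed Kac--Rice formulas for non-Gaussian trigonometric polynomials appear in \cite{BCP,DNN}. Discarding angles near rationals, and differencing along a step given by Dirichlet's principle, go back to Konyagin and Schlag \cite{KS}. That method was developed in \cite{NZ,DNN,CN} and carried off the unit circle in \cite{MY}. Twisted differences isolating one frequency are used in \cite{CN}, and the polynomials $(z^q-1)^l$ serve a related purpose in \cite{DH}. Our variant chooses a new step at each stage, adapted to the current amplitudes, and this is what makes it short. The treatment of bad arcs and the separation of close roots follow the pattern of \cite{KS,YZ,CNYZ}.

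\subsection*{Notation}
Throughout, $n$ is sufficiently large. The symbols $\ll$, $\asymp$, $O(\cdot)$ and the constants $c,C>0$ may depend on the law of $\xi_0$ and on fixed data such as $k$, $\mu$ and the functions $\varphi,\kappa$ below. We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $m$ for Lebesgue measure. For $a,b\in\C^k$ we put $|a|:=\max_r|a_r|$ and $a\cdot b:=\Re\sum_ra_rb_r$, and $|a|_2$ is the Euclidean norm.

\section{Reduction to an integral}\label{sec:reduction}

Normalize $\bE\xi_0^2=1$ and let $\eta_j:=n^{-1/2}\xi_j\one\{|\xi_j|\le\sqrt n\}$, so that $|\eta_j|\le1$. Since $n\bP(|\xi_0|>\sqrt n)\to0$, the polynomial $\sum_j\eta_jz^j$ equals $n^{-1/2}f$ with probability $1-o(1)$. From now on $f$ denotes this truncated polynomial. Set
\[
F(u):=e^{-u/2}f(e^{u/n})=\sum_{j=0}^n\eta_je^{t_ju},\qquad t_j:=\frac jn-\frac12 .
\]
Fix a Lipschitz function $\varphi:\R\to[0,1]$ supported in $[-M+1,M-1]$, for some $M>1$, and put
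\[
W:=\{u\in\C:|\Re u|\le M/n,\ 0\le\Im u\le\pi n\},\qquad
L:=\log^2n,\quad\gamma:=L^{-3},\quad\eps:=n^{-4}.
\]
Let $\cG$ be the event that $|F'|\le L$ and $|F''|\le L$ at all points within distance $1$ of $W$. We will see in Lemma~\ref{lem:derivatives} that $\bP(\cG^c)\ll ne^{-L}$.

\subsection{Smooth points}

\begin{definition}
A real number $y$ is \emph{smooth} if $\|qy/(2\pi n)\|\ge n^{-3/4}$ for all integers $1\le q\le\log n$. We write $R:=\{u\in W:\Im u\text{ is smooth}\}$.
\end{definition}

The case $q=2$ shows that smooth numbers are at distance at least $n^{1/4}$ from $0$ and $\pi n$. Let $\bad$ consist of the $y\in[0,\pi n]$ within distance $2$ of a non-smooth number. Each such $y$ has $\|qy/(2\pi n)\|\le2n^{-3/4}$ for some $1\le q\le\log n$, so
\begin{equation}\label{eq:bad}
m(\bad)\ll n^{1/4}\log n .
\end{equation}
Call a zero $\zeta\in W$ of $F$ \emph{exceptional} if $|F'(\zeta)|<2/L$, or if $\Im\zeta$ is within distance $1$ of a non-smooth number.

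\begin{prop}[No exceptional zeros]\label{prop:exceptional}
The probability that $F$ has an exceptional zero tends to $0$.
\end{prop}

\subsection{The smoothed count}

Fix a $C^\infty$ probability density $\kappa$ on $\C$ supported in the unit disc, and let $\kappa_\eps(w):=\eps^{-2}\kappa(w/\eps)$. Define
\[
H(u):=\kappa_\eps(F(u))\,|F'(u)|^2\,\one\{|F'(u)|\ge1/L\},\qquad
\rho(u):=\varphi(n\Re u)\,\one_R(u)\,H(u).
\]
Put $S_0:=1$ and, for $k\ge1$,
\[
S_k:=\int_{\Delta_k}\prod_{r=1}^k\rho(u_r)\dd m,\qquad
\Delta_k:=\{(u_1,\dots,u_k)\in R^k:|\Im u_r-\Im u_s|\ge\gamma\text{ for }r\ne s\}.
\]

\begin{prop}[Passage to the integral]\label{prop:passage}
On $\cG$ there is a finite family of numbers $p_\zeta\in[0,1]$ such that, for all $k\ge1$,
\begin{equation}\label{eq:Sk}
S_k=\sum_{\zeta_1,\dots,\zeta_k\ \mathrm{distinct}}p_{\zeta_1}\cdots p_{\zeta_k}.
\end{equation}
If in addition $F$ has no exceptional zero, then
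\begin{equation}\label{eq:product}
\prod_\zeta(1-p_\zeta)=\prod_{z\in Z(f),\ \Im z\ge0}\big(1-\varphi(n^2(|z|-1))\big)+O(1/n).
\end{equation}
\end{prop}

\begin{prop}[Moments]\label{prop:moments}
Let $\Lambda:=\frac1{12}\int\varphi$. Then $\bE[S_k\one_\cG]\to\Lambda^k$ for each $k\ge1$.
\end{prop}

These three statements imply the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\cG$, apply the Bonferroni inequalities to independent events of probabilities $p_\zeta$. By \eqref{eq:Sk}, for every $K\ge1$,
\[
\Big|\prod_\zeta(1-p_\zeta)-\sum_{k<K}\frac{(-1)^kS_k}{k!}\Big|\le\frac{S_K}{K!}.
\]
Take expectations on $\cG$, let $n\to\infty$ using Proposition~\ref{prop:moments}, and then let $K\to\infty$. This gives $\bE[\one_\cG\prod_\zeta(1-p_\zeta)]\to e^{-\Lambda}$.

Now take $\varphi=1-e^{-g}$, where $g\ge0$ is Lipschitz with compact support. By \eqref{eq:product} and Proposition~\ref{prop:exceptional},
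\[
\bE\exp\Big(-\int g\dd\nu_f\Big)\longrightarrow\exp\Big(-\frac1{12}\int_\R\big(1-e^{-g(x)}\big)\dd x\Big).
\]
Approximating from above and below extends this to all continuous $g\ge0$ of compact support. The right side is the Laplace functional of the Poisson process of intensity $1/12$, and convergence of Laplace functionals at all such $g$ is equivalent to convergence in distribution \cite[Theorem~4.11]{Kal}. Finally, $\bP(\nu_f((-x,x))=0)\to e^{-x/6}$, which is the last assertion.
\end{proof}

\subsection{Spread tuples}

\begin{definition}
A tuple $(u_1,\dots,u_k)\in W^k$ is \emph{$\sigma$-spread} if the $k+2$ numbers $0$, $\pi n$, $\Im u_1,\dots,\Im u_k$ are pairwise at distance at least $\sigma$.
\end{definition}

For such a tuple, the arguments of the $2k$ points $e^{u_r/n}$, $e^{\bar u_r/n}$ are pairwise at distance at least $\sigma/n$ modulo $2\pi$. Every tuple in $\Delta_k$ is $\gamma$-spread.

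\section{Supporting lemmas}\label{sec:lemmas}

\subsection{Exponential moments and derivatives}

We have $|\bE\eta_0|\le n^{-1}\bE[\xi_0^2\one\{|\xi_0|>\sqrt n\}]=o(1/n)$ and $n\bE\eta_0^2\to1$. Also $n\bE|\eta_0|^3=\bE[\xi_0^2|\eta_0|]\to0$ by dominated convergence. Taylor expansion gives
\begin{equation}\label{eq:one}
\bE e^{w\eta_0}=1+\frac{w^2}{2n}+o(1/n),
\end{equation}
uniformly for $w$ in bounded subsets of $\C$. Hence, for uniformly bounded $w_0,\dots,w_n\in\C$,
\begin{equation}\label{eq:clt}
\bE\exp\Big(\sum_jw_j\eta_j\Big)=\exp\Big(\frac1{2n}\sum_jw_j^2+o(1)\Big).
\end{equation}
A bound of Salem--Zygmund type follows at once.

\begin{lemma}\label{lem:derivatives}
$\bP(\cG^c)\ll ne^{-L}$.
\end{lemma}

\begin{proof}
Let $G$ be $F'$ or $F''$. Since $e^{|w|}\le\sum_{\omega^4=1}e^{2\Re(\omega w)}$, \eqref{eq:clt} gives $\bE e^{|G(u)|}\ll1$ for $|\Re u|\le3$. The function $e^{|G|}$ is subharmonic, so its supremum over the $1$-neighborhood of $W$ is at most its integral over the $2$-neighborhood. That integral has mean $O(n)$, and Markov's inequality applies.
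\end{proof}

\subsection{Exponential sums modulo one}

Given $(u_1,\dots,u_k)\in W^k$, write $z_r:=e^{u_r/n}$ and note that $|z_r|^j=1+O(1/n)$ for $0\le j\le n$. For $a\in\C^k$ put
\[
\psi_j(a):=\Re\sum_{r=1}^ka_rz_r^j,\qquad D_N(a):=\sum_{0\le j\le N}\|\psi_j(a)\|^2 .
\]
The next lemma contains all the arithmetic in the proof.

\begin{lemma}\label{lem:sums}
Let $(u_1,\dots,u_k)\in W^k$ be $\sigma$-spread, with $0<\sigma\le1$.
\begin{enumerate}
\item[(a)] If $|a|\le1/(4k)$, then $D_{n/2}(a)\gg\sigma^{4k}n|a|^2$.
\item[(b)] If all $u_r$ lie in $R$ and $1/(4k)<|a|\le n^5$, then $D_n(a)\gg\sigma^{4k}\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $|\psi_j|\le1/2$ for $j\le n$, so $\|\psi_j\|=|\psi_j|$. Write $2\psi_j=\sum_{s=1}^{2k}b_sw_s^j$, where the pairs $(b_s,w_s)$ are the $(a_r,z_r)$ and their conjugates, labeled so that $|b_1|=|a|$.

For $s\ge2$ let $\alpha_s\in[\sigma/n,\pi]$ be the angle between $w_1$ and $w_s$, and let $q_s$ be the integer part of $\min(n/(8k),\pi/\alpha_s)$. Then $\sigma/(16k)\le q_s\alpha_s\le\pi$, so $|w_1^{q_s}-w_s^{q_s}|\gg\sigma$. Let $T$ be the shift $(T\psi)_j=\psi_{j+1}$. The operator $P:=\prod_{s=2}^{2k}(T^{q_s}-w_s^{q_s})$ kills every frequency but the first:
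\[
2(P\psi)_j=b_1w_1^j\prod_{s=2}^{2k}(w_1^{q_s}-w_s^{q_s}).
\]
As a polynomial in $T$, it has degree at most $n/4$, and the moduli of its coefficients sum to at most $3^{2k}$. Therefore
\[
\sigma^{4k}n|a|^2\ll\sum_{j\le n/4}|(P\psi)_j|^2\ll\sum_{j\le n/2}\psi_j^2=D_{n/2}(a).
\]

(b) For $q\ge1$ let $a^{(q)}:=(a_r(z_r^q-1))_{r\le k}$. Then $\psi_j(a^{(q)})=\psi_{j+q}(a)-\psi_j(a)$, and so
\begin{equation}\label{eq:difference}
D_{N-q}(a^{(q)})\le4D_N(a).
\end{equation}
Put $\beta:=4^{-10}$. We claim that every $a\ne0$ admits a step $q\ll n^{3/4}$ with
\begin{equation}\label{eq:step}
\beta|a|/3\le|a^{(q)}|\le\beta|a|.
\end{equation}
Dirichlet's simultaneous approximation theorem provides $1\le q_0\ll1$ with $|z_r^{q_0}-1|\le\beta$ for all $r$. Thus $|a^{(q_0)}|\le\beta|a|$. Choose $r$ with $|a_r|=|a|$, and let $x:=\Im u_r/(2\pi n)$. Smoothness gives $\|q_0x\|\ge n^{-3/4}$. Doubling $q$ doubles $\|qx\|$ as long as $\|qx\|<1/4$, so some $q=2^lq_0\le n^{3/4}q_0$ has $\|qx\|\ge1/4$. For this $q$ we have $\Re z_r^q\le0$, and hence $|a^{(q)}|\ge|a|$. On the other hand, $|a^{(2q)}|\le3|a^{(q)}|$ for all $q\le n$. So \eqref{eq:step} holds for the last term of $q_0,2q_0,4q_0,\dots$ before $|a^{(q)}|$ first exceeds $\beta|a|$.

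Replace $a$ by $a^{(q)}$ and repeat, stopping at the first vector $a^*$ with $|a^*|\le1/(4k)$. By \eqref{eq:step}, $|a^*|\ge\beta/(12k)$. The number $K$ of steps satisfies $\beta^{K-1}n^5>1/(4k)$, so $4^K\ll\sqrt n$. The steps add up to $O(n^{3/4}\log n)$, which is less than $n/2$. Now \eqref{eq:difference} and part (a) give
\[
4^KD_n(a)\ge D_{n/2}(a^*)\gg\sigma^{4k}n.\qedhere
\]
\end{proof}

\subsection{Small balls and the local limit}

Given a tuple in $W^k$, let $V:=(F(u_r))_{r\le k}$ and $V':=(F'(u_r))_{r\le k}$. For $\lambda,\mu\in\C^k$ define
\[
\Phi(\lambda,\mu):=\bE e^{i\lambda\cdot V+\mu\cdot V'}=\prod_{j=0}^n\bE e^{(s_j+i\tau_j)\eta_0},
\]
where $\tau_j:=\Re\sum_r\lambda_re^{t_ju_r}$ and $s_j:=\Re\sum_r\mu_rt_je^{t_ju_r}$.

\begin{lemma}\label{lem:char}
Fix $\mu\in\C^k$, and let $(u_1,\dots,u_k)\in W^k$ be $\sigma$-spread, with $0<\sigma\le1$. Then
\[
|\Phi(\lambda,\mu)|\ll\exp\big(-c\sigma^{4k}\min(|\lambda|^2,\sqrt n)\big)
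\]
for $|\lambda|\le\sqrt n/L$. If all $u_r$ lie in $R$, the same bound holds for $|\lambda|\le n^5$.
\end{lemma}

\begin{proof}
We symmetrize in the usual way. Let $Y:=(\eta_0-\eta_1)/(2\pi)$. Since $s_j=O(1)$ and $1-\cos2\pi x\ge8\|x\|^2$, \eqref{eq:one} gives
\begin{align*}
\big|\bE e^{(s_j+i\tau_j)\eta_0}\big|^2
&=\big(\bE e^{s_j\eta_0}\big)^2-\bE\big[e^{s_j(\eta_0+\eta_1)}(1-\cos2\pi\tau_jY)\big]\\
&\le\exp\big(C/n-c\,\bE\|\tau_jY\|^2\big).
\end{align*}
We have $\tau_jY=\psi_j(a)$ for the random vector $a:=(Y\lambda_re^{-u_r/2})_{r\le k}$. Multiplying over $j$ yields $|\Phi(\lambda,\mu)|^2\ll\exp(-c\,\bE D_n(a))$.

As $\xi_0$ is non-degenerate, the event $c\le\sqrt n|Y|\le C$ has probability bounded below, for suitable $c$ and $C$. On this event $|a|\asymp|\lambda|/\sqrt n$, and Lemma~\ref{lem:sums} gives $D_n(a)\gg\sigma^{4k}\min(|\lambda|^2,\sqrt n)$. When $|\lambda|\le\sqrt n/L$, only part (a) of that lemma is needed.
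\end{proof}

\begin{cor}\label{cor:smallball}
Let $(u_1,\dots,u_k)\in W^k$ be $\sigma$-spread, with $\gamma\le\sigma\le1$. Then
\[
\bP(|V|\le h)\ll\sigma^{-4k^2}h^{2k}
\]
for $h\ge L/\sqrt n$. If all $u_r$ lie in $R$, the same bound holds for $h\ge n^{-5}$.
\end{cor}

\begin{proof}
Esseen's inequality \cite[Lemma~7.17]{TV} states that any random vector $V$ in $\C^k$ satisfies
\[
\bP(|V|\le h)\le C_kh^{2k}\int_{|\lambda|\le1/h}\big|\bE e^{i\lambda\cdot V}\big|\dd m(\lambda),\qquad h>0.
\]
By Lemma~\ref{lem:char} with $\mu=0$, the integral is $\ll\sigma^{-4k^2}+n^{10k}\exp(-c\gamma^{4k}\sqrt n)\ll\sigma^{-4k^2}$.
\end{proof}

\begin{prop}[Main term]\label{prop:main}
Uniformly over $n^{1/4}$-spread tuples in $R^k$,
\[
\bE\prod_{r=1}^kH(u_r)\longrightarrow(12\pi)^{-k}.
\]
\end{prop}

\begin{proof}
It suffices to treat an arbitrary sequence of such tuples. Let $l\in\{0,1,2\}$. If $v=u_r+u_s$, or $v=u_r+\bar u_s$ with $r\ne s$, then $|e^{v/n}-1|\gg n^{-3/4}$, and summation by parts gives $\frac1n\sum_jt_j^le^{t_jv}\ll n^{-1/4}$. If $v=u_r+\bar u_r$, then $v=O(1/n)$, and the same average tends to $\int_{-1/2}^{1/2}t^l\dd t$, that is, to $1$, $0$ or $1/12$. Using $2\Re A\,\Re B=\Re(AB+A\bar B)$, we obtain for fixed $\lambda,\mu$
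\[
\frac1n\sum_j\tau_j^2\to\frac{|\lambda|_2^2}2,\qquad
\frac1n\sum_js_j\tau_j\to0,\qquad
\frac1n\sum_js_j^2\to\frac{|\mu|_2^2}{24}.
\]
So $\Phi(\lambda,\mu)\to\exp(-|\lambda|_2^2/4+|\mu|_2^2/48)$ by \eqref{eq:clt}.

Put $J:=\prod_r\kappa_\eps(F(u_r))$ and $\chi(\lambda):=\int_{\C^k}e^{-i\lambda\cdot w}\prod_r\kappa(w_r)\dd m(w)$. The function $\chi$ is a Schwartz function with $\chi(0)=1$. By Fourier inversion,
\[
\bE\big[Je^{\mu\cdot V'}\big]=(2\pi)^{-2k}\int_{\C^k}\chi(\eps\lambda)\,\Phi(\lambda,\mu)\dd m(\lambda).
\]
Since $|\Phi(\lambda,\mu)|\le\Phi(0,\mu)\ll1$, the range $|\lambda|>n^5$ contributes $\ll n^{8k}\int_{|\lambda|>n}|\chi|\dd m=o(1)$. By Lemma~\ref{lem:char} with $\sigma=1$, the range $n^{1/4}<|\lambda|\le n^5$ contributes $\ll n^{10k}e^{-c\sqrt n}$, and on the remaining range the integrand is dominated by $Ce^{-c|\lambda|^2}$. Hence
\[
\bE\big[Je^{\mu\cdot V'}\big]\longrightarrow\pi^{-k}e^{|\mu|_2^2/48}\qquad\text{for every }\mu\in\C^k.
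\]

In particular $\bE J\to\pi^{-k}$. Under the probability measure $J\dd\bP/\bE J$, the moment generating function of $V'$ converges everywhere to that of $k$ independent centered complex Gaussians of variance $1/12$. All moments therefore converge, and
\[
\bE\Big[J\prod_r|F'(u_r)|^2\Big]\longrightarrow\pi^{-k}12^{-k}.
\]
Inserting the indicators $\one\{|F'(u_r)|\ge1/L\}$ changes the left side by at most $L^{-2}\bE[J|V'|^{2k-2}]=o(1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exceptional}}\label{sec:exceptional}

By Lemma~\ref{lem:derivatives} we may work on $\cG$. An exceptional zero $\zeta$ falls into one of three cases.

\smallskip
\emph{Case 1: $\Im\zeta$ is within $2\gamma$ of $0$ or $\pi n$.} Then one of $|F(0)|=|\sum_j\eta_j|$ and $|F(i\pi n)|=|\sum_j(-1)^j\eta_j|$ is at most $3\gamma L=o(1)$. Both sums converge in law to a standard Gaussian by \eqref{eq:clt}, so this case has probability $o(1)$.

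\smallskip
\emph{Case 2: $2\gamma\le\Im\zeta\le\pi n-2\gamma$, and $\Im\zeta$ is within $1$ of a non-smooth number.} The bound $|F'|\le L$ shows that the random set
\[
\big\{y\in\bad\cap[\gamma,\pi n-\gamma]:|F(iy)|\le2L/\sqrt n\big\}
\]
contains every $y$ with $|y-\Im\zeta|\le n^{-1/2}$. Its expected measure is $\ll m(\bad)\gamma^{-4}L^2/n\le n^{-3/4+o(1)}$, by \eqref{eq:bad} and Corollary~\ref{cor:smallball} with $k=1$ and $\sigma=\gamma$. By Markov's inequality, this case has probability at most $n^{-1/4+o(1)}$.

\smallskip
\emph{Case 3: all numbers within $1$ of $\Im\zeta$ are smooth, and $|F'(\zeta)|<2/L$.} Taylor expansion at $\zeta$, with $|F''|\le L$, shows that the random set
\[
\big\{y:iy\in R,\ |F(iy)|\le3(M+1)/(Ln)\big\}
\]
contains every $y$ with $|y-\Im\zeta|\le1/n$. Its expected measure is $\ll n(Ln)^{-2}$, by Corollary~\ref{cor:smallball} with $k=1$ and $\sigma=1$. By Markov's inequality, this case has probability $O(L^{-2})$.\qed

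\section{Proof of Proposition~\ref{prop:passage}}\label{sec:passage}

Assume $\cG$, and write $B_v$ for the open disc of radius $n^{-3}$ about $v$. Suppose that $v\in W$ and $|F'(v)|\ge1/(2L)$. On the disc of radius $3\gamma$ about $v$ we have $|F'-F'(v)|\le3\gamma L\le1/(4L)$, so $|F(u)-F(u')|\ge|u-u'|/(4L)$ there. In particular $|F-F(v)|>\eps$ on $\partial B_v$. With Rouch\'e's theorem, this shows that
\begin{equation}\label{eq:local}
F\text{ is injective on }\{|u-v|<3\gamma\},\qquad
F(B_v)\supset\{w:|w-F(v)|\le\eps\}.
\end{equation}

Let $\cZ$ be the set of zeros $\zeta\in W$ of $F$ with $|F'(\zeta)|\ge1/(2L)$. It has at most $n$ elements, since $u\mapsto e^{u/n}$ is injective on $W$. For $\zeta\in\cZ$ put $p_\zeta:=\int_{B_\zeta}\rho\dd m$. By \eqref{eq:local} and the substitution $w=F(u)$,
\begin{equation}\label{eq:mass}
\int_{B_\zeta}\kappa_\eps(F(u))|F'(u)|^2\dd m(u)=\int_\C\kappa_\eps\dd m=1,
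\end{equation}
so $p_\zeta\in[0,1]$.

If $\rho(u)>0$, then $|F(u)|\le\eps$ and $|F'(u)|\ge1/L$, so \eqref{eq:local} yields a zero $\zeta\in B_u$. It lies in $W$, because $|n\Re u|\le M-1$ and $\Im u\in[0,\pi n]$ is smooth. It also has $|F'(\zeta)|\ge1/L-Ln^{-3}$. Hence $\rho$ vanishes outside $\bigcup_{\zeta\in\cZ}B_\zeta$.

By \eqref{eq:local}, distinct points of $\cZ$ are at least $3\gamma$ apart. As $W$ has width $2M/n$, their imaginary parts differ by at least $2\gamma$. Thus $u\in B_\zeta$ and $u'\in B_{\zeta'}$ satisfy $|\Im u-\Im u'|\ge\gamma$ exactly when $\zeta\ne\zeta'$. This proves \eqref{eq:Sk}.

Suppose now that there is no exceptional zero. Then $\cZ$ consists of all zeros of $F$ in $W$, and they are simple. On each $B_\zeta$ we have $|F'|\ge1/L$, and $\Im u$ is a smooth point of $[0,\pi n]$. So $\rho(u)=\varphi(n\Re u)\kappa_\eps(F(u))|F'(u)|^2$ there. With $z=e^{\zeta/n}$, \eqref{eq:mass} and the Lipschitz property of $\varphi$ give
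\[
p_\zeta=\varphi(n\Re\zeta)+O(n^{-2})=\varphi(n^2(|z|-1))+O(n^{-2}).
\]
Every root $z$ of $f$ with $\Im z\ge0$ and $\varphi(n^2(|z|-1))\ne0$ arises in this way. Adding up at most $n$ errors gives \eqref{eq:product}.\qed

\section{Proof of Proposition~\ref{prop:moments}}\label{sec:moments}

By Fubini's theorem,
\[
\bE[S_k\one_\cG]=\int_{\Delta_k}\prod_r\varphi(n\Re u_r)\;\bE\Big[\one_\cG\prod_rH(u_r)\Big]\dd m .
\]
We have $m(W)=2\pi M$, and \eqref{eq:bad} gives $\int_R\varphi(n\Re u)\dd m(u)\to\pi\int\varphi$.

The tuples in $R^k$ that are not $n^{1/4}$-spread form a set of measure $O(n^{-3/4})$. Those in $\Delta_k$ are still $\gamma$-spread, so Corollary~\ref{cor:smallball} gives
\[
\bE\Big[\one_\cG\prod_rH(u_r)\Big]\ll L^{2k}\eps^{-2k}\,\bP(|V|\le\eps)\ll L^{2k}\gamma^{-4k^2}=n^{o(1)}.
\]
Their total contribution is therefore $o(1)$.

For the $n^{1/4}$-spread tuples, note that $H\ll n^{10}$ on $W$ deterministically, since $|F'|\ll n$ there. By Lemma~\ref{lem:derivatives}, dropping $\one_\cG$ changes the expectation by $o(1)$. Proposition~\ref{prop:main} now gives
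\[
\bE[S_k\one_\cG]\longrightarrow(12\pi)^{-k}\Big(\pi\int\varphi\Big)^k=\Lambda^k.
\]
This completes the proof of Proposition~\ref{prop:moments}, and with it that of Theorem~\ref{thm:main}.\qed

\section{An extension}\label{sec:ext}

The same proof keeps track of the arguments of the roots. The following statement was anticipated in \cite{MS}; for sub-Gaussian coefficients, compare \cite[Section~8]{CNYZ}.

\begin{prop}
Under the hypotheses of Theorem~\ref{thm:main}, the points $(n^2(|z|-1),\arg z)$, for nonzero $z\in Z(f)$ with $\Im z\ge0$, converge to a Poisson process on $\R\times[0,\pi]$ of intensity $1/(12\pi)$.
\end{prop}

\begin{proof}
Take a Lipschitz $\varphi:\R\times[0,\pi]\to[0,1]$ of compact support, and replace $\varphi(n\Re u)$ by $\varphi(n\Re u,\Im u/n)$ throughout. Section~\ref{sec:passage} is unaffected. In Section~\ref{sec:moments} the integral of this function over $R$ tends to $\iint\varphi$, so Proposition~\ref{prop:moments} holds with $\Lambda=\frac1{12\pi}\iint\varphi$. The Laplace functionals then converge as before.
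\end{proof}

\end{document}
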